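\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\teta}{\widetilde{\eta}}
\newcommand{\txi}{\widetilde{\xi}}

\begin{document}

\title[Size of chaos for stationary Fleming--Viot systems]{Size of chaos and local Central Limit Theorem for stationary Fleming--Viot particle systems}
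\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary Fleming--Viot system of $n$ diffusing particles killed at the boundary of a smooth bounded domain of $\R^d$, and determine how many independent samples of the quasistationary distribution $\pi$ it contains. The law of $k$ particles approaches $\pi^{\otimes k}$ in total variation if and only if $k=o(n)$ when $d\leq 3$, $k=o(n/\sqrt{\log n})$ when $d=4$, and $k=o(n^{d/(2d-4)})$ when $d\geq5$. For $d\leq3$ we identify the asymptotic density of the whole system with respect to $\pi^{\otimes n}$: it has Gibbs form, with an explicit pair potential. For $d\geq4$ the two laws are asymptotically singular. In every dimension, however, the first exit among the $n$ particles reproduces the quasistationary exit event up to $O(n^{-1/2})$ in total variation, which bounds the correlation error of the generalised Parallel Replica algorithm. The proofs rest on an exact identity which represents one particle as a weighted return process driven by the others.
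\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quasistationary distribution}
Let $D\subset\R^d$, $d\geq1$, be a bounded connected open set with $C^\infty$ boundary, and let $b$ be a smooth, compactly supported vector field on $\R^d$, not necessarily a gradient. Consider the diffusion
\begin{equation}\label{eq:sde}
  \dd\mathrm{x}_t=b(\mathrm{x}_t)\,\dd t+\sqrt2\,\dd B_t,
\end{equation}
with generator $L=\Delta+b\cdot\nabla$, and let $\tau$ be its exit time from $D$. Exactly one probability measure $\pi$ on $D$ satisfies
\begin{equation*}
  \forall t\geq0,\qquad \Pr_\pi(\mathrm{x}_t\in\cdot\,|\,\tau>t)=\pi .
\end{equation*}
It is called the \emph{quasistationary distribution} (QSD). Under $\Pr_\pi$, the time $\tau$ is exponential and independent of the exit point $\mathrm{x}_\tau$.

The Parallel Replica algorithm of molecular dynamics exploits this property~\cite{LLLP12}. Start $n$ copies of~\eqref{eq:sde} from \emph{independent} samples of $\pi$, and let $\tau_*$ and $z_*$ be the time and place of the first exit. Then $(n\tau_*,z_*)$ has the law of $(\tau,\mathrm{x}_\tau)$ under $\Pr_\pi$, so an exit event is produced $n$ times faster.

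\subsection{Fleming--Viot particle system}
A standard way to sample $\pi$ is to run $n$ copies of~\eqref{eq:sde}, and to restart any copy which hits $\partial D$ from the position of another one, chosen uniformly. This is the \emph{Fleming--Viot particle system}~\cite{BHM00}. It has a stationary distribution $\Pi^n$ on $D^n$, under which the empirical measure converges to $\pi$~\cite{BHM00,Vil11}. For Markov chains in a finite space, Leli\`evre, Pillaud-Vivien and Reygner~\cite{LPR18} proved the corresponding Central Limit Theorem. They raised the questions of general state spaces and of the size of the stationary correlations.

Such results concern averages over the particles. In applications, the particles themselves are used as though they were independent samples of $\pi$. The generalised Parallel Replica algorithm of Binder, Leli\`evre and Simpson does so~\cite[Assumption~(A2)]{BLS15}, and evaluating the resulting error is stated as an open problem in~\cite[Section~3]{Lel15}. One safeguard proposed in~\cite{BLS15} is to keep only $k$ particles out of a much larger number $n$.

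This article describes the law $\Pi^n$ itself. We find the exact range of $k$ for which no test can tell $k$ particles from independent samples of $\pi$ (Theorem~\ref{theo:size}). We compute the asymptotic density of $\Pi^n$ in all the dimensions where there is one (Theorem~\ref{theo:local}). Finally, we bound the error on the exit event (Theorem~\ref{theo:exit}).

\section{Notation and main results}

\subsection{Functions and measures}
We write $\la\mu,f\ra=\int f\,\dd\mu$, and call $f$ \emph{centered} if $\la\pi,f\ra=0$. The scalar product and the norm of $L^2(\pi)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. Adjoints and Hilbert--Schmidt norms $\|\cdot\|_\HS$ refer to this space. The total variation distance $\TV$ takes values in $[0,1]$, the relative entropy is $H(\cdot|\cdot)$, and $\mathcal{W}_1$ is the Wasserstein distance. We set $\rho(x)=\mathrm{dist}(x,\partial D)$.

The positive constants $c,C$ depend only on $D$ and $b$, and may change from line to line. The number $n$ is always larger than such a constant. An event is \emph{overwhelming} if its complement has probability $O(n^{-m})$ for every $m$.

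\subsection{Quasistationary distribution}
Let $Q_tf(x)=\E_x[f(\mathrm{x}_t)\one_{\{\tau>t\}}]$, and let $t\mapsto\ell_t(x)$ be the density of $\tau$ under $\Pr_x$. The following facts are deduced from known heat kernel bounds in Appendix~\ref{app}.

\begin{proposition}[The killed diffusion]\label{prop:Q}
There exist $\lambda,\gamma>0$ and a function $h$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The function $h$ and the density of $\pi$ are smooth on $\overline D$ and lie between $c\rho$ and $C\rho$. Moreover $Q_th=\ee^{-\lambda t}h$, $\pi Q_t=\ee^{-\lambda t}\pi$, $\la\pi,h\ra=1$, and $Q_t$ is a contraction of $L^2(\pi)$.
\item The measure $\delta_xQ_t$ has a density $q_t(x,\cdot)$ with respect to $\pi$, and
\begin{align*}
 q_t(x,y)&\leq C(1\wedge t)^{-1-d/2}\ee^{-\lambda t}h(x)&&(t>0),\\
 |\ee^{\lambda t}q_t(x,y)-h(x)|&\leq C\ee^{-\gamma t}h(x)&&(t\geq1).
\end{align*}
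\item $\|Q_t\|_\HS\leq C(1\wedge t)^{-d/4}\ee^{-\lambda t}$.
\item $\ell_t\leq C\ee^{-\lambda t}$ for $t\geq1$, and $t\ell_t(x)+\Pr_x(\tau\leq t)\leq C\ee^{-c\rho(x)^2/t}$ for $t\leq1$.
\end{enumerate}
\end{proposition}

In particular $Q_t\one\leq C\ee^{-\lambda t}$, and for centered $f$,
\begin{equation}\label{eq:gap}
  \forall t\geq1,\qquad \|Q_tf\|_\infty\leq C\ee^{-(\lambda+\gamma)t}\|f\|.
\end{equation}
We may therefore define a bounded, symmetric, nonnegative operator $\Gamma$ on $L^2(\pi)$ by
\begin{equation}\label{eq:Gamma}
  (\Gamma f,f)=2\lambda\int_0^\infty\ee^{2\lambda s}\|Q_s(f-\la\pi,f\ra)\|^2\,\dd s .
\end{equation}
On centered functions, $I+\Gamma$ is the analogue of the covariance operator of~\cite{LPR18}. When $d\leq3$, Proposition~\ref{prop:Q}(ii)--(iii) shows that $\Gamma$ is Hilbert--Schmidt, because $s^{-d/4}$ is integrable at $0$.

\subsection{Fleming--Viot particle system}

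\begin{definition}[Fleming--Viot particle system]\label{defi:FV}
Give each label $i\in\{1,\ldots,n\}$ a Brownian motion $B^i$ and a sequence of uniform variables in $\{1,\ldots,n\}\setminus\{i\}$. All of these are independent, and independent of $X_0\in D^n$. The particle $X^i$ follows~\eqref{eq:sde} driven by $B^i$. Whenever it hits $\partial D$, it reads the next term $j$ of its sequence and jumps to the position of $X^j$. We call this a \emph{branching} with \emph{mark} $(i,j)$, and say that $i$ \emph{dies} and $j$ is the \emph{parent}.
\end{definition}

By~\cite[Theorem~2.1]{Vil11}, the branching times $0<t_1<t_2<\cdots$ do not accumulate, and the process has a unique stationary distribution $\Pi^n$. Uniqueness makes $\Pi^n$ exchangeable. We denote by $\Pi^{n,k}$ its marginal on $k$ coordinates.

The process is always taken stationary, and is extended to negative times. We let $J_t$ be the number of branchings in $(0,t]$, and set
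\begin{equation*}
  \eta_t=\frac1n\sum_{i=1}^n\delta_{X^i_t},\qquad \xi_t=\eta_t-\pi,\qquad p_t=\Big(1-\frac1n\Big)^{J_t}.
\end{equation*}

\subsection{Statement of the main results}
Define
\begin{equation*}
  \kappa_n=\begin{cases} n&\text{if }d\leq3,\\ n/\sqrt{\log n}&\text{if }d=4,\\ n^{d/(2d-4)}&\text{if }d\geq5.\end{cases}
\end{equation*}

\begin{theorem}[Size of chaos]\label{theo:size}
For all $1\leq k\leq n$,
\begin{equation}\label{eq:upper}
  \TV(\Pi^{n,k},\pi^{\otimes k})\leq C\frac{k}{\kappa_n},\qquad H(\Pi^n|\pi^{\otimes n})\leq C\frac{n^2}{\kappa_n^2}.
\end{equation}
For any sequence $k_n\leq n$, the distance $\TV(\Pi^{n,k_n},\pi^{\otimes k_n})$ tends to $0$ if and only if $k_n/\kappa_n\to0$. It tends to $1$ if $k_n/\kappa_n\to\infty$. In particular, $\TV(\Pi^n,\pi^{\otimes n})\to1$ when $d\geq4$.
\end{theorem}

To obtain $k$ asymptotically independent samples of $\pi$, it is thus necessary and sufficient to simulate $n\gg k$ particles if $d\leq3$, $n\gg k\sqrt{\log k}$ if $d=4$, and $n\gg k^{2-4/d}$ if $d\geq5$. For $d\leq3$ the entropy of the whole system stays bounded, and its density can be identified.

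\begin{theorem}[Local CLT for $\Pi^n$]\label{theo:local}
Let $d\leq3$. Let $(\beta_j)$ be the eigenvalues of $\Gamma$, and let $W\in L^2(\pi\otimes\pi)$ be the kernel of $\Gamma(I+\Gamma)^{-1}$. Then
\begin{equation}\label{eq:local}
  \log\frac{\dd\Pi^n}{\dd\pi^{\otimes n}}(x)=\frac1n\sum_{i<j}W(x_i,x_j)-\frac12\sum_j\Big(\log(1+\beta_j)-\frac{\beta_j}{1+\beta_j}\Big)+o(1),
\end{equation}
where $o(1)$ tends to $0$ in probability under both $\pi^{\otimes n}$ and $\Pi^n$. These two sequences of laws are mutually contiguous, and
\begin{equation*}
  \lim_{n\to\infty}\TV(\Pi^n,\pi^{\otimes n})=\TV\Big(\bigotimes_j\mathcal N(0,1+\beta_j),\bigotimes_j\mathcal N(0,1)\Big)\in(0,1).
\end{equation*}
\end{theorem}

For $d\leq 3$, a property of the configuration therefore holds with high probability for the stationary system if and only if it does for $n$ independent samples of $\pi$. This fails for $d\geq4$, but the quantity which matters for the Parallel Replica algorithm is not affected.

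\begin{theorem}[Exit event]\label{theo:exit}
Let $d\geq1$. Run $n$ solutions of~\eqref{eq:sde} with independent noises and joint initial law $\Pi^n$. Let $\tau_*$ and $z_*$ be the time and place of the first exit from $D$. Then
\begin{equation*}
  \TV\big(\Law(n\tau_*,z_*),\ \Pr_\pi((\tau,\mathrm{x}_\tau)\in\cdot)\big)\leq\frac{C}{\sqrt n}.
\end{equation*}
\end{theorem}

\begin{remark}[Scope]
Theorem~\ref{theo:exit} justifies, for the stationary system, the part of Assumption~(A2) of~\cite{BLS15} which concerns the acceleration of time. We do not claim that its rate is optimal. We also do not track the dependence of the constants on $b$, so the low temperature limit is not addressed.
\end{remark}

Previous quantitative results on this system concern the empirical measure. Finite-time Central Limit Theorems are due to~\cite{DM03,CDGR20}. For killing at the boundary, error bounds are given in~\cite{Vil14}, and uniformly in time in~\cite{JM22,CHV25,CCJS26}. In particular, for Brownian particles, \cite{CCJS26} obtains a bias of order $1/n$ for smooth functionals under $\Pi^n$. Exponential bounds for soft killing appear in~\cite{JR24}. Our auxiliary Lemmas~\ref{lem:conc} and~\ref{lem:laplace} belong to this line of work. To our knowledge, no total variation estimate was known for a growing number of stationary particles killed at the boundary.

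Propagation of chaos for growing $k$ was proved for mean-field Gibbs measures by Ben Arous and Zeitouni~\cite{BZ99}. Lacker~\cite{Lac23} obtained the rate $k/n$ for diffusions interacting through their drift. For discrete-time particle filters, see~\cite{DPR09} and, under strong mixing, \cite{KLSV23}. Hilbert--Schmidt conditions and regularised determinants, as in~\eqref{eq:local}, occur for singular Gibbs measures in~\cite{DJ26,DGR26}, and Gaussian limits of likelihood ratios are studied for Vlasov-type systems in~\cite{Lio26}. Our setting differs in two ways. The measure $\Pi^n$ is not explicit. Moreover each branching puts two particles at the same point, and this singular interaction causes the dependence on $d$.

\subsection{Sketch of the proof and outline of the article}
The value of $\kappa_n$ can be guessed by counting pairs. Among $k$ particles, about $k^2s/n$ pairs have separated during the last $s$ units of time, and they lie at distance of order $\sqrt s$. An independent sample has about $k^2s^{d/2}$ pairs at such a distance. The signal-to-noise ratio at this scale is thus $(k/n)s^{1-d/4}$. Large scales dominate if $d\leq3$, and all scales contribute equally if $d=4$. If $d\geq5$, the dominant scale is $s=n^{-2/(d-2)}$, where the two counts agree.

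The main task is to show that no other statistic does better. After the concentration estimates of Section~\ref{s:conc}, we relabel the particles in Section~\ref{s:return} so that one of them is never a parent. Given the others, this particle is exactly a return process with a weight $2$ for each jump. This is a finite-$n$ counterpart of the $\pi$-return process of~\cite{GJ13,LPR18}. The relabelling is in the spirit of the lookdown construction~\cite{DK99}, and the resulting formula is reminiscent of the approximate conditional sampling distribution of~\cite{SD00}. It yields an entropy bound for one particle given all the others.

Section~\ref{s:upper} deduces~\eqref{eq:upper} and Theorem~\ref{theo:exit}. Section~\ref{s:gauss} proves Theorem~\ref{theo:local} by a compactness argument, and Section~\ref{s:lower} contains the lower bounds. Statements labelled `Proposition' are standard.

\section{Concentration of the empirical measure}\label{s:conc}

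\subsection{Exponential inequality}
It is known that $p_t\eta_t$ is an unbiased estimator of $\eta_0Q_t$~\cite{Vil14,CDGR20}. We need an exponential form of this fact.

\begin{lemma}[Exponential inequality]\label{lem:exp}
Let $T>0$ and $\Delta(f)=p_T\la\eta_T,f\ra-\la\eta_0,Q_Tf\ra$. If $\|f\|_\infty\leq1/2$, then
\begin{equation*}
  \E[\ee^{n\Delta(f)}\,|\,X_0]\leq\exp\big(2n\la\eta_0,Q_T(f^2)\ra\big).
\end{equation*}
For any bounded $f$, $\E[\Delta(f)|X_0]=0$ and $\E[\Delta(f)^2|X_0]\leq\frac4n\la\eta_0,Q_T(f^2)\ra$.
\end{lemma}
\begin{proof}
For $p\in(0,1]$ let $F_p=pf/(1-pf)\in[-1/3,1]$, and set
\begin{equation*}
  Z_t=\prod_{i=1}^n\big(1+Q_{T-t}F_{p_t}(X^i_t)\big).
\end{equation*}
Between branchings, $Z$ is a product of independent bounded martingales. The factor of a particle equals $1$ when it reaches $\partial D$.

At a branching time $t$, the value $p$ becomes $p'=p(1-1/n)$. We have $F_{p'}=\Phi(F_p)$, where $\Phi(w)=(n-1)w/(n+w)$ is concave and $\Phi(0)=0$. For each of the $n-1$ survivors $l$, put $w_l=Q_{T-t}F_p(X^l_t)$ and $w'_l=Q_{T-t}F_{p'}(X^l_t)$. Jensen's inequality gives $w_l'\leq\Phi(w_l)$. Averaging over the parent, the mean of $Z_t/Z_{t-}$ is
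\begin{equation*}
  \Big(1+\sum_l\frac{w'_l}{n-1}\Big)\prod_l\frac{1+w'_l}{1+w_l}\leq\exp\sum_l\Big(\frac{w'_l}{n-1}+\frac{w'_l-w_l}{1+w_l}\Big)\leq1.
\end{equation*}
The last inequality holds because each summand has the sign of $w'_l-\Phi(w_l)$.

By induction on the branchings and Fatou's Lemma, $\E[Z_T|X_0]\leq Z_0$. The first claim follows since $Z_T\geq\exp(np_T\la\eta_T,f\ra)$ and $Z_0\leq\exp(n\la\eta_0,Q_T(f+2f^2)\ra)$. For the other two, replace $f$ with $\theta f$ and expand at $\theta=0$.
\end{proof}

\subsection{Stationary estimates}

\begin{lemma}[Number of branchings]\label{lem:J}
We have $\E[J_1]\leq Cn$ and $\Pr(p_1<\ee^{-\lambda-\gamma/2})\leq C\ee^{-cn}$.
\end{lemma}
\begin{proof}
Since $\nabla h\neq0$ on $\partial D$, there are $c_0,C_0>0$ such that
\begin{equation*}
  L(h^2)=2|\nabla h|^2-2\lambda h^2\geq2c_0-C_0h^2,\qquad|\nabla(h^2)|^2\leq C_0h^2 .
\end{equation*}
Let $S_t=\sum_ih(X^i_t)^2$. This process only jumps upwards.

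For $\epsilon>0$, the drift of $\log(S+\epsilon)$ is at least $(2c_0n-C_0)/(S+\epsilon)-C_0\geq-C_0$. Since $\log(1+u)\geq u/2$ on $[0,1]$, its jump at a branching time $t$ has conditional mean at least $S_{t-}/(2n(S_{t-}+\epsilon))$. By stationarity, the expected sum of these jumps over $(0,1]$ is at most $C_0$. Letting $\epsilon\to0$ gives $\E[J_1]\leq2C_0n$.

The process $\ee^{-S}$ jumps downwards, and its drift is at most $2\ee^{-S}(C_0S-c_0n)$. Hence $\E[\ee^{-S_0}(c_0n-C_0S_0)]\leq0$. Let $a=c_0/(2C_0)$. The integrand is at least $\frac12c_0n\ee^{-an}$ if $S_0\leq an$, nonnegative if $S_0\leq2an$, and at least $-Cn\ee^{-2an}$ otherwise. So $\Pr(S_0\leq an)\leq C\ee^{-an}$, and $\la\eta_0,h\ra\geq c$ outside this event.

By Proposition~\ref{prop:Q}(ii), we can fix $T$ such that $\la\mu,Q_{T+1}\one\ra\geq\ee^{-\lambda-\gamma/4}\la\mu,Q_T\one\ra$ for every probability measure $\mu$. When $\la\eta_0,h\ra\geq c$, the quantity $\la\eta_0,Q_T\one\ra$ is bounded below. By Lemma~\ref{lem:exp} with constant $f$, the variables $p_T$ and $p_{T+1}$ lie within any fixed distance of $\la\eta_0,Q_T\one\ra$ and $\la\eta_0,Q_{T+1}\one\ra$, except with exponentially small probability. We conclude because $p_{T+1}/p_T$ has the law of $p_1$.
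\end{proof}

\begin{lemma}[Concentration]\label{lem:conc}
For each $t$ there is an event $G_t$ with $\Pr(G_t^c)\leq C\ee^{-cn}$ such that, for all bounded measurable $f$,
\begin{equation}\label{eq:var}
  \E[\one_{G_t}\la\eta_t,|f|\ra]\leq C\la\pi,|f|\ra,\qquad\E[\one_{G_t}\la\xi_t,f\ra^2]\leq\frac Cn\|f\|^2 .
\end{equation}
Moreover, if $\|f\|_\infty\leq c$, then
\begin{equation}\label{eq:mgf}
  \log\E[\ee^{n\la\xi_t,f\ra}]\leq C\Big(n\|f\|^2+\frac1n\Big).
\end{equation}
\end{lemma}
\begin{proof}
Take $t=0$. For $m\geq0$, let $p^{(m)}$ and $\Delta_m$ be the analogues of $p_1$ and $\Delta$ on the time interval $(-m-1,-m]$. Thus
\begin{equation}\label{eq:rec}
  p^{(m)}\la\eta_{-m},g\ra=\la\eta_{-m-1},Q_1g\ra+\Delta_m(g).
\end{equation}
Let $G_0$ be the event that $p^{(m)}\geq\ee^{-\lambda-\gamma/2}$ for all $m<n$. Lemma~\ref{lem:J} bounds $\Pr(G_0^c)$. Since $q_1\leq C$, the first inequality in~\eqref{eq:var} follows from~\eqref{eq:rec} with $m=0$. From now on we may assume that $f$ is centered.

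\emph{Step 1: variance.} Let $f_m=\ee^{(\lambda+\gamma)m}Q_mf$. By~\eqref{eq:gap}, $\|f_m\|\leq C\|f\|$ and $\|f_m\|_\infty\leq C\|f\|_\infty$. Iterating~\eqref{eq:rec} gives
\begin{equation}\label{eq:iter}
  \one_{G_0}|\la\eta_0,f\ra|\leq C\sum_{m<n}\ee^{-\gamma m/2}|\Delta_m(f_m)|+C\ee^{-\gamma n/2}\|f\|.
\end{equation}
As $Q_1(f_m^2)\leq C\|f\|^2$, Lemma~\ref{lem:exp} and Minkowski's inequality yield the second inequality in~\eqref{eq:var}.

\emph{Step 2: bias.} The centered function $g=\sum_{m\geq0}\ee^{\lambda m}Q_mf$ satisfies $g-\ee^\lambda Q_1g=f$. By~\eqref{eq:rec} and stationarity,
\begin{equation*}
  \E\la\eta_0,f\ra=\E[(1-\ee^\lambda p^{(0)})\la\eta_0,g\ra].
\end{equation*}
The variable $p^{(0)}-\ee^{-\lambda}=\la\xi_{-1},Q_1\one\ra+\Delta_0(\one)$ has second moment at most $C/n$. Hence
\begin{equation*}
  |\E\la\eta_0,f\ra|\leq C\|f\|/n+C\ee^{-cn}\|f\|_\infty .
\end{equation*}

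\emph{Step 3: exponential moment.} Let $U=n\la\eta_0,f\ra$, with $\|f\|_\infty$ small. By~\eqref{eq:iter}, $\one_{G_0}|U|$ is bounded by a convex combination of the variables $Cn|\Delta_m(f_m)|$ and of $C\|f\|$. On $G_0^c$ we use $|U|\leq n\|f\|_\infty$. The convexity of $\cosh$ and Lemma~\ref{lem:exp} give
\begin{equation*}
  \E[\cosh U]\leq\ee^{Cn\|f\|^2}+C\ee^{-cn}.
\end{equation*}
Since $\ee^u\leq u+2\cosh u-1$, Step~2 yields $\E[\ee^U]\leq\ee^{2Cn\|f\|^2}+C\|f\|+C\ee^{-cn}$. This implies~\eqref{eq:mgf}, because $2\|f\|\leq n\|f\|^2+1/n$.
\end{proof}

\begin{lemma}[Uniform estimates]\label{lem:unif}
There is $c_*\in(0,1/3)$ such that the following event is overwhelming: for all $t\in[0,n]$,
\begin{equation}\label{eq:unif}
  \mathcal W_1(\eta_t,\pi)\leq n^{-c_*},\qquad|J_t-n\lambda t|\leq n^{1-c_*}(1+t).
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eq:mgf}, $\Pr(|\la\xi_t,f\ra|>n^{-1/3})\leq C\exp(-cn^{1/3})$ whenever $\|f\|_\infty\leq1$. We may therefore take a union bound over polynomially many functions and over the grid $n^{-3}\mathbb Z\cap[0,n]$.

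Partition $D$ into $O(n^{1/6})$ cells of diameter at most $n^{-1/(6d)}$. At all grid times we get $\mathcal W_1(\eta_t,\pi)\leq Cn^{-1/(6d)}$ and $\eta_t(\rho\leq1/n)\leq Cn^{-1/3}$. With overwhelming probability, each $B^i$ oscillates by less than $1/(4n)$ on each grid interval. During such an interval, a particle which starts in $\{\rho>1/n\}$ then moves by at most $1/n$ and does not die. This proves the first bound.

For grid times $s<t\leq s+1$, Lemma~\ref{lem:exp} shows that $(1-1/n)^{J_t-J_s}$ is within $n^{-1/3}$ of $\la\eta_s,Q_{t-s}\one\ra$, with overwhelming probability. The latter is within $n^{-1/3}$ of $\ee^{-\lambda(t-s)}$. Hence $|J_t-J_s-n\lambda(t-s)|\leq Cn^{2/3}$. The second bound follows by summation and monotonicity of $J$.
\end{proof}

\section{The return process}\label{s:return}

In this section, $T=n$ and $\delta=n^{-10}$.

\subsection{An exact identity}
Let $(i_m,j_m)$, $1\leq m\leq J_T$, be the marks of the branchings in $(0,T]$. We define permutations of the labels backwards in time, by $\sigma_{J_T}=\mathrm{id}$ and
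\begin{equation*}
  \sigma_{m-1}=\begin{cases}(i_m\ j_m)\circ\sigma_m&\text{if }\sigma_m(n)=j_m,\\ \sigma_m&\text{otherwise.}\end{cases}
\end{equation*}
For $t\in[0,T]$, set $Y^l_t=X_t^{\sigma_{J_t}(l)}$. Then $Y_T=X_T$.

At time $t_m$ the particles $i_m$ and $j_m$ are at the same point, so exchanging them does not change the configuration. It follows that $Y$ is again a trajectory of the particle system, with marks $(\sigma_{m-1}^{-1}(i_m),\sigma_{m-1}^{-1}(j_m))$. Since $\sigma_{m-1}(n)\neq j_m$, the label $n$ is never a parent in $Y$.

\begin{lemma}[Relabelling identity]\label{lem:id}
Let $N$ be the number of deaths of $X^n$ in $(0,T]$, and let $E$ be the event that $X^n$ is not a parent during $(0,T]$. For every nonnegative functional $F$ of marked trajectories,
\begin{equation*}
  \E[F(Y)]=\E[2^N\one_EF(X)].
\end{equation*}
\end{lemma}
\begin{proof}
Fix a finite sequence of marks $\mathbf m$. It determines the permutations $\sigma_m$, and therefore the sequence of marks $\mathbf m'$ of $Y$.

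On the event that $X$ has marks $\mathbf m$, its law is built as follows. Start from $\Pi^n$, run $n$ independent diffusions until the first exit, and restrict to the case where $i_1$ exits. Then multiply by $1/(n-1)$, move $i_1$ onto $j_1$, and repeat until time $T$. The initial law is exchangeable, and the law of each piece is equivariant under permutations. Relabelling the pieces by $\sigma_0,\sigma_1,\ldots$ therefore gives the same construction for $\mathbf m'$. Thus
\begin{equation*}
  \E[F(Y);\,X\text{ has marks }\mathbf m]=\E[F(X);\,X\text{ has marks }\mathbf m'].
\end{equation*}

Now fix $\mathbf m'=(i'_m,j'_m)_m$ with all $j'_m\neq n$. We count its preimages backwards, assuming that $\sigma_m$ is known. If $i'_m\neq n$, then necessarily $(i_m,j_m)=(\sigma_m(i'_m),\sigma_m(j'_m))$. If $i'_m=n$, there are exactly two possibilities, namely $(\sigma_m(n),\sigma_m(j'_m))$ and $(\sigma_m(j'_m),\sigma_m(n))$. So $\mathbf m'$ has $2^{\#\{m\,:\,i'_m=n\}}$ preimages. Summing over $\mathbf m$ completes the proof.
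\end{proof}

Let $\mathcal G$ be the $\sigma$-field generated by the paths $Y^1,\ldots,Y^{n-1}$ and by $x=Y^n_0$. Define
\begin{equation*}
  \teta_t=\frac1{n-1}\sum_{l<n}\delta_{Y^l_t},\qquad\txi_t=\teta_t-\pi,\qquad\nu=\Law(X^n_T\,|\,\mathcal G).
\end{equation*}
The variables $X^1_T,\ldots,X^{n-1}_T$ are $\mathcal G$-measurable.

\begin{definition}[Return process]
Given $\mathcal G$, the \emph{return process} starts from $x$ and follows~\eqref{eq:sde}. When it hits $\partial D$, at some time $t$, it restarts from a point drawn according to $\teta_t$.
\end{definition}

In Definition~\ref{defi:FV}, the event $E$ does not depend on the noise attached to the label $n$. Neither do the first $n-1$ paths, on this event. Lemma~\ref{lem:id} thus says that the law of $Y^n$ given $\mathcal G$ is that of the return process, weighted by $2^N/Z$. Here $N$ is the number of jumps and $Z\in[1,\infty)$ is the normalising constant.

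Let $u_t$ be $Z^{-1}$ times the sum over $m\geq1$ of $2^{m-1}$ times the density of the $m$-th jump time of the return process. Since $2^N=1+\sum_{m\leq N}2^{m-1}$, we have $\int_0^Tu_t\,\dd t\leq1$. The Markov property gives
\begin{align}
  u_t&=Z^{-1}\ell_t(x)+2\int_0^tu_s\la\teta_s,\ell_{t-s}\ra\,\dd s,\label{eq:renewal}\\
  \nu&=Z^{-1}\delta_xQ_T+2\int_0^Tu_t\,\teta_tQ_{T-t}\,\dd t.\label{eq:nu}
\end{align}

\subsection{The conditional law of one particle}
The next lemma shows that, given $\mathcal G$, the time of the last jump of $Y^n$ is spread out.

\begin{lemma}[Decomposition of $\nu$]\label{lem:dec}
There are a random function $w:[\delta,T]\to[0,C]$ and a random nonnegative measure $\nu'$ such that
\begin{equation*}
  \nu=\int_\delta^Tw_s\,\teta_{T-s}Q_s\,\dd s+\nu',\qquad\E[\nu'(D)]\leq C\delta.
\end{equation*}
\end{lemma}
\begin{proof}
For a constant $C_1$ chosen below, let $w_s=2(u_{T-s}\wedge C_1)$ and $v_t=(u_t-C_1)_+$. By~\eqref{eq:nu}, the remainder $\nu'$ is nonnegative, its mass is at most $1$, and
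\begin{equation*}
  \nu'(D)\leq C\ee^{-\lambda T}+2C_1\delta+CV,\qquad V:=\int_0^T\ee^{-\lambda(T-t)/2}v_t\,\dd t<\infty.
\end{equation*}
It suffices to bound $V$ on the event of Lemma~\ref{lem:unif}.

On this event, $\la\eta_s,\ee^{-c\rho^2/r}\ra\leq Cr+Cn^{-c_*}r^{-1/2}$ for all $s\leq T$ and $r\leq1$. The left-hand side increases with $r$, so it is also at most $C(r+n^{-c_*/2})$. Since $\teta_s\leq2\eta_s$, Proposition~\ref{prop:Q}(iv) yields
\begin{equation*}
  \la\teta_s,\ell_{t-s}\ra\leq C_2+K_1(t-s)+K_2(s,t),
\end{equation*}
where
\begin{equation*}
  K_1(r)=Cn^{-c_*/2}r^{-1}\one_{\{\delta<r\leq1\}},\qquad K_2(s,t)=\la\teta_s,\ell_{t-s}\ra\one_{\{t-s\leq\delta\}}.
\end{equation*}
Both kernels have small integrals. Indeed $\int K_1\leq Cn^{-c_*/2}\log n$, and
\begin{equation*}
  \int_s^TK_2(s,t)\,\dd t\leq\epsilon_s:=\la\teta_s,1-Q_\delta\one\ra\leq Cn^{-c_*/2}.
\end{equation*}

Choose $C_1=4C_2$, so that $2C_2+2C_1\int K_1\leq C_1$. We insert $\int u\leq1$ and $u\leq C_1+v$ in~\eqref{eq:renewal} and obtain
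\begin{equation*}
  v_t\leq\ell_t(x)+2\int_0^tv_s\big(K_1(t-s)+K_2(s,t)\big)\dd s+2C_1\int_0^tK_2(s,t)\,\dd s .
\end{equation*}
Multiply by $\ee^{-\lambda(T-t)/2}$ and integrate in $t$. Both kernels vanish when $t-s>1$, so the middle term contributes at most $V/2$. Therefore
\begin{equation*}
  V\leq C\ee^{-\lambda T/2}+C\int_0^T\ee^{-\lambda(T-s)/2}\epsilon_s\,\dd s.
\end{equation*}
Finally, $\E[\epsilon_s]\leq C(1-\ee^{-\lambda\delta})+C\ee^{-cn}\leq C\delta$ by~\eqref{eq:var}.
\end{proof}

For centered $f$ we have $(n-1)\la\txi_t,f\ra=n\la\xi_t,f\ra-f(Y^n_t)$ and $f(Y^n_t)^2\leq n\la\eta_t,f^2\ra$. Hence~\eqref{eq:var} implies, for every bounded $f$,
\begin{equation}\label{eq:vart}
  \E[\one_{G_t}\la\txi_t,f\ra^2]\leq\frac Cn\|f\|^2.
\end{equation}
Let $\zeta_s$ denote the density of $\txi_{T-s}Q_s$ with respect to $\pi$. The density of $\teta_{T-s}Q_s$ is then $\zeta_s+\ee^{-\lambda s}$.

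\begin{lemma}[Smoothed fluctuations]\label{lem:zeta}
For $\delta\leq s\leq s'\leq T$, and for any orthogonal projection $P$ of $L^2(\pi)$,
\begin{align}
  \E|(\zeta_s,\zeta_{s'})|&\leq\frac Cn(1\wedge s')^{-d/2}\ee^{-\lambda s'},\label{eq:cross}\\
  \E\|P\zeta_s\|^2&\leq\frac Cn\|Q_sP\|_\HS^2+C\ee^{-cn}\ee^{-\lambda s}.\label{eq:proj}
\end{align}
\end{lemma}
\begin{proof}
Let $(e_j)$ be an orthonormal basis of $L^2(\pi)$, and write $Q'=Q_{s'/2}$. The function $\zeta_{s'}$ is the image under $Q'^*$ of the density of $\txi_{T-s'}Q'$. Parseval's identity gives
\begin{equation*}
  (\zeta_s,\zeta_{s'})=\sum_j\la\txi_{T-s},Q_sQ'^*e_j\ra\la\txi_{T-s'},Q'e_j\ra .
\end{equation*}
All these test functions are bounded. By~\eqref{eq:vart} and the Cauchy--Schwarz inequality, the event $G_{T-s}\cap G_{T-s'}$ contributes at most
\begin{equation*}
  \frac Cn\sum_j\|Q'^*e_j\|\|Q'e_j\|\leq\frac Cn\|Q'\|_\HS^2
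\end{equation*}
to $\E|(\zeta_s,\zeta_{s'})|$. On its complement we use $|\zeta_s|\leq C\delta^{-1-d/2}\ee^{-\lambda s}$. With Proposition~\ref{prop:Q}(iii), this proves~\eqref{eq:cross}. The same argument applied to $\|P\zeta_s\|^2=\sum_j\la\txi_{T-s},Q_sPe_j\ra^2$ proves~\eqref{eq:proj}.
\end{proof}

\subsection{Entropy estimate}

\begin{lemma}[Entropy of one particle]\label{lem:ent}
We have $\E[H(\nu|\pi)]\leq Cn/\kappa_n^2$.
\end{lemma}
\begin{proof}
Let $a=\delta$ if $d\leq4$, and $a=n^{-2/(d-2)}=n/\kappa_n^2$ if $d\geq5$. Set
\begin{equation*}
  \zeta=\int_a^Tw_s\zeta_s\,\dd s,\qquad\chi=\int_\delta^aw_s(\zeta_s+\ee^{-\lambda s})\,\dd s,\qquad\chi'=\frac{\dd\nu'}{\dd\pi}.
\end{equation*}
By Lemma~\ref{lem:dec}, $\dd\nu/\dd\pi-1$ is the sum of the centered versions of these three functions. Let $\alpha=1+1/(d+3)$. For $y\geq0$ we have $y\log y-y+1\leq C\min(|y-1|^2,|y-1|^\alpha)$. Consequently
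\begin{equation*}
  H(\nu|\pi)\leq C\big(\|\zeta\|^2+\la\pi,\chi^\alpha\ra+\la\pi,\chi'^\alpha\ra\big),
\end{equation*}
and we estimate the three terms in turn.

\emph{Step 1.} Since $w$ is bounded, \eqref{eq:cross} gives
\begin{equation}\label{eq:zeta}
  \E\|\zeta\|^2\leq\frac Cn\int_a^\infty s(1\wedge s)^{-d/2}\ee^{-\lambda s}\,\dd s\leq C\frac n{\kappa_n^2}.
\end{equation}
Indeed, the integral is $O(1)$ if $d\leq3$, $O(\log n)$ if $d=4$, and $O(a^{2-d/2})=O(na)$ if $d\geq5$.

\emph{Step 2.} The function $\chi$ vanishes unless $d\geq5$. In that case $a^{-d/2}/n=1/a\geq1$. Consider the nonnegative function $\zeta_s+\ee^{-\lambda s}$ under $\Pr\otimes\pi$, for $s\leq a$. Its first moment is at most $1$, and its second moment is at most $Cs^{-d/2}/n$ by~\eqref{eq:cross}. The inequalities of H\"older and Minkowski yield
\begin{equation*}
  \big(\E\la\pi,\chi^\alpha\ra\big)^{1/\alpha}\leq C\int_0^a\Big(\frac{s^{-d/2}}n\Big)^{(\alpha-1)/\alpha}\dd s\leq Ca^{1/\alpha}.
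\end{equation*}

\emph{Step 3.} Let $T-A$ be the time of the last jump of $Y^n$, with $A=T$ if there is none. This is the last branching of $X$ whose mark contains $n$. Exchangeability, stationarity and Lemma~\ref{lem:J} give $\Pr(A\leq r)\leq2\E[J_r]/n\leq Cr$ for $r\leq1$.

Given $\mathcal G$, $A$ and $z=Y^n_{T-A}$, the law of $Y^n_T$ is $\delta_zQ_A/Q_A\one(z)$. Since $Q_A\one\geq c\ee^{-\lambda A}h$, its density is at most $C(1\wedge A)^{-1-d/2}$. By Jensen's inequality,
\begin{equation*}
  \E\la\pi,(\dd\nu/\dd\pi)^{2\alpha-1}\ra\leq C\,\E[(1\wedge A)^{-(d+2)/(d+3)}]\leq C.
\end{equation*}
As $0\leq\chi'\leq\dd\nu/\dd\pi$, the Cauchy--Schwarz inequality gives
\begin{equation*}
  \E\la\pi,\chi'^\alpha\ra\leq C\,\E[\nu'(D)]^{1/2}\leq Cn^{-5}.\qedhere
\end{equation*}
\end{proof}

\section{Upper bounds in total variation}\label{s:upper}

\subsection{Proof of the bounds~\eqref{eq:upper}}
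Write $X^i=X^i_T$. By Lemma~\ref{lem:ent}, exchangeability and the convexity of entropy,
\begin{equation}\label{eq:anyset}
  \E\big[H\big(\Law(X^i\,|\,X^j,\,j\in S)\,\big|\,\pi\big)\big]\leq Cn/\kappa_n^2
\end{equation}
for every set $S$ of labels which does not contain $i$. The chain rule gives the entropy bound in~\eqref{eq:upper}.

For the total variation bound, we must gain a factor $k/n$ when only $k-1$ particles are observed. We may assume that $k\leq n/2$, since $\kappa_n\leq n$. Let $U=(X^1,\ldots,X^{k-1})$ and $V=(X^k,\ldots,X^n)$, and let $m=n-k+1\geq n/2$. Denote by $g$ the conditional density of $X^k$ given $U$, with respect to $\pi$. Set
\begin{equation*}
  f=\frac{g-1}{g+1},\qquad\mathcal D=\Big\la\pi,\frac{(g-1)^2}{g+1}\Big\ra,\qquad\mathcal I=H\big(\Law(V|U)\,\big|\,\Law(V)\big).
\end{equation*}
These objects are functions of $U$. They satisfy $|f|\leq1$, $\|f\|^2\leq\mathcal D$ and $\la\pi,gf\ra-\la\pi,f\ra=\mathcal D$.

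\emph{Step 1.} The expectation of $\mathcal I$ is the mutual information of $U$ and $V$, which is symmetric. By the chain rule and~\eqref{eq:anyset},
\begin{equation*}
  \E[\mathcal I]\leq\E\big[H\big(\Law(U|V)\,\big|\,\pi^{\otimes(k-1)}\big)\big]\leq Ckn/\kappa_n^2.
\end{equation*}

\emph{Step 2.} Fix a value of $U$, hence of $f$, and let $\theta>0$ be small. Put $F=\ee^{\theta f}-1$. Let $X'$ be an independent sample of $\Pi^n$, with empirical measure $\eta'$. Exchangeability and Maclaurin's inequality for symmetric means give
\begin{equation*}
  \E\prod_{i\geq k}\ee^{\theta f(X'^i)}\leq\E[\la\eta',1+F\ra^m]\leq\E[\ee^{m\la\eta',F\ra}].
\end{equation*}
We have $\la\pi,F\ra\leq\theta\la\pi,f\ra+\theta^2\mathcal D$ and $\|F\|^2\leq4\theta^2\mathcal D$. By~\eqref{eq:mgf}, the logarithm of the right-hand side is at most $m\theta\la\pi,f\ra+Cn\theta^2\mathcal D+C/n$.

Given $U$, each coordinate of $V$ has density $g$. The entropy inequality, Proposition~\ref{prop:ineq}(i), thus yields
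\begin{equation*}
  m\theta\mathcal D\leq\mathcal I+Cn\theta^2\mathcal D+C/n .
\end{equation*}
We choose for $\theta$ a small constant and take expectations. With Step~1, this gives $\E[\mathcal D]\leq Ck/\kappa_n^2$.

\emph{Step 3.} Let $R=\dd\Pi^{n,k}/\dd\pi^{\otimes k}$. By Proposition~\ref{prop:ineq}(ii)--(iii) and exchangeability,
\begin{equation*}
  \TV(\Pi^{n,k},\pi^{\otimes k})^2\leq\Var_{\pi^{\otimes k}}(\sqrt R)\leq k\,\E[\Var_\pi(\sqrt g)]\leq k\,\E[\mathcal D]\leq C\frac{k^2}{\kappa_n^2}.
\end{equation*}
The third inequality uses $(\sqrt g-1)^2\leq(g-1)^2/(g+1)$. \qed

\subsection{Proof of Theorem~\ref{theo:exit}}
Start the $n$ diffusions from $X_T$. Let $\vartheta$ be the law of $\mathrm{x}_\tau$ under $\Pr_\pi$, and set
\begin{equation*}
  A_t=\prod_{i<n}Q_t\one(X^i_T),\qquad a(t)=\E[A_t],\qquad S(t)=\Pr(\tau_*>t).
\end{equation*}
The difference $a(t)-S(t)$ is the probability that the $n$-th diffusion is the only one to have exited by time $t$. By exchangeability it lies in $[0,1/n]$.

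\emph{Step 1.} Let $\phi$ be measurable, with $|\phi(t,z)|\leq\bar\phi(t)\leq1$. Let $\ell^\phi_t(x)$ be the density of $\E_x[\phi(\tau,\mathrm{x}_\tau);\tau\in\dd t]$. Then $|\ell_t^\phi|\leq\bar\phi(t)\ell_t$ and $\la\pi,\ell_t^\phi\ra=\lambda\ee^{-\lambda t}\la\vartheta,\phi(t,\cdot)\ra$. Since $A_t$ is $\mathcal G$-measurable,
\begin{equation*}
  \E[\phi(\tau_*,z_*)]=n\int_0^\infty\E[A_t\la\nu,\ell^\phi_t\ra]\,\dd t.
\end{equation*}
Let $f_t=\ell_t^\phi-\la\pi,\ell_t^\phi\ra$. By Lemma~\ref{lem:dec},
\begin{equation*}
  \la\nu,f_t\ra=\int_\delta^Tw_s\la\txi_{T-s},Q_sf_t\ra\,\dd s+\la\nu',f_t\ra .
\end{equation*}
We have $|Q_sf_t|\leq\bar\phi(t)(\ell_{t+s}+\lambda Q_s\one)$. Proposition~\ref{prop:Q}(iv) and the bound $\la\pi,\ee^{-c\rho^2/s}\ra\leq Cs$ give, for $s\geq\delta$,
\begin{equation*}
  \|Q_sf_t\|\leq C\bar\phi(t)(1\wedge s)^{-1/2}\ee^{-\lambda s},\qquad\|Q_sf_t\|_\infty\leq C\bar\phi(t)\delta^{-1}\ee^{-\lambda s}.
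\end{equation*}
The first bound is integrable in $s$, whatever the dimension. By~\eqref{eq:vart}, the integral term in $\la\nu,f_t\ra$ therefore has norm at most $C\bar\phi(t)/\sqrt n$ in $L^2(\Pr)$. Moreover $\int|\la\nu',f_t\ra|\,\dd t\leq2\nu'(D)$ and $\E[A_t^2]\leq a(t)$. We obtain
\begin{multline}\label{eq:exit}
  \Big|\E[\phi(\tau_*,z_*)]-n\lambda\int_0^\infty a(t)\ee^{-\lambda t}\la\vartheta,\phi(t,\cdot)\ra\,\dd t\Big|\\ \leq C\sqrt n\int_0^\infty\bar\phi(t)\sqrt{a(t)}\,\dd t+Cn\delta.
\end{multline}

\emph{Step 2.} Let $r\leq r_0:=(\log n)/(\lambda n)$, and take $\phi(t,z)=\ee^{n\lambda(t-r)}\one_{\{t\leq r\}}$. An integration by parts gives
\begin{equation*}
  \E[\phi(\tau_*,z_*)]=\ee^{-n\lambda r}-S(r)+n\lambda\int_0^rS(t)\ee^{n\lambda(t-r)}\,\dd t.
\end{equation*}
On $[0,r_0]$ we have $|a(t)\ee^{-\lambda t}-S(t)|\leq C(\log n)/n$. Hence~\eqref{eq:exit} implies
\begin{equation*}
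  |S(r)-\ee^{-n\lambda r}|\leq C\sqrt n\int_0^r\ee^{n\lambda(t-r)}\sqrt{a(t)}\,\dd t+C\frac{\log n}n.
\end{equation*}
Since $a\leq1$, the right-hand side is at most $C/\sqrt n$. It follows that $S(r_0)\leq C/\sqrt n$, and that $\sqrt{a(t)}\leq\ee^{-n\lambda t/2}+Cn^{-1/4}$ on $[0,r_0]$. Inserting the latter bound in the same inequality, we get
\begin{equation*}
  |a(r)\ee^{-\lambda r}-\ee^{-n\lambda r}|\leq Cn^{-1/2}\big(\ee^{-n\lambda r/2}+n^{-1/4}\big),\qquad r\leq r_0.
\end{equation*}

\emph{Step 3.} For any $\phi$ with $|\phi|\leq1$, apply~\eqref{eq:exit} to $\phi\one_{\{t\leq r_0\}}$. The estimates of Step~2 show that
\begin{equation*}
  \Big|\E[\phi(\tau_*,z_*)]-\int_0^\infty n\lambda\ee^{-n\lambda t}\la\vartheta,\phi(t,\cdot)\ra\,\dd t\Big|\leq\frac C{\sqrt n}.
\end{equation*}
The integral equals $\E_\pi[\phi(\tau/n,\mathrm{x}_\tau)]$, which proves the theorem. \qed

\section{Asymptotic density of the stationary distribution}\label{s:gauss}

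\subsection{Linear statistics}
We first prove a Central Limit Theorem with a polynomial rate, by the martingale method of~\cite{Vil14,CDGR20}. It holds in every dimension, and the rate will be used in Section~\ref{s:lower}.

\begin{lemma}[Laplace transform]\label{lem:laplace}
Let $f\in C^2_c(D)$ be centered with $\|f\|_{C^2}\leq1$, and let $\theta\in\mathbb C$ with $|\theta|\leq1$. Then
\begin{equation*}
  \Big|\E\big[\ee^{\theta\sqrt n\la\xi_0,f\ra}\big]-\ee^{\theta^2((I+\Gamma)f,f)/2}\Big|\leq Cn^{-c}.
\end{equation*}
For every bounded measurable centered $f$, the variable $\sqrt n\la\xi_0,f\ra$ converges in distribution to $\mathcal N(0,((I+\Gamma)f,f))$.
\end{lemma}
\begin{proof}
In this proof, $T=(\log n)^2$. Let $g_s=\ee^{\lambda s}Q_sf$. The function $Lf$ is centered and $Lg_s=\ee^{\lambda s}Q_sLf$. By~\eqref{eq:gap} and the elliptic estimate $\|\nabla g_s\|_\infty\leq C\|Lg_s\|_\infty$,
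\begin{equation*}
  \|g_s\|_\infty+\|\nabla g_s\|_\infty+\|\partial_sg_s\|_\infty\leq C\ee^{-\gamma s}.
\end{equation*}

Set $z_t=\ee^{\lambda t}p_t$ and $M_t=\sqrt n\,(z_t\la\eta_t,g_{T-t}\ra-\la\eta_0,g_T\ra)$. This process has no drift between branchings. At a branching time $t_m$, let $\eta^m$ be the empirical measure of the $n-1$ survivors. The jump of $M$ is
\begin{equation*}
  n^{-1/2}z_{t_m}\big(g_{T-t_m}(X^{j_m}_{t_m})-\la\eta^m,g_{T-t_m}\ra\big),
\end{equation*}
which has conditional mean zero. Thus $M$ is a local martingale, with bracket
\begin{equation*}
  V_t=2\int_0^tz_s^2\la\eta_s,|\nabla g_{T-s}|^2\ra\,\dd s+\frac1n\sum_{t_m\leq t}z_{t_m}^2\Var_{\eta^m}(g_{T-t_m}).
\end{equation*}

Let $S$ be the minimum of $T$ and of the first time at which~\eqref{eq:unif} fails. On $[0,S]$, the bounds~\eqref{eq:unif} hold up to a factor $2$, and $z_t=1+O(n^{-c})$. We replace $\eta_s$ and $\eta^m$ with $\pi$, and then integrate by parts to replace $\dd J_t/n$ with $\lambda\,\dd t$. This gives
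\begin{equation*}
  V_S=\int_{T-S}^T\la\pi,2|\nabla g_s|^2+\lambda g_s^2\ra\,\dd s+O(n^{-c}).
\end{equation*}
In particular $V_S\leq C$. Since $g_s^2$ vanishes on $\partial D$, we have $\la\pi,L(g_s^2)\ra=-\lambda\|g_s\|^2$. The integrand therefore equals $2\lambda\|g_s\|^2-\partial_s\|g_s\|^2$. Hence $V_S=((I+\Gamma)f,f)+O(n^{-c})$ on the overwhelming event $\{S=T\}$.

Up to time $S$, the jumps of $M$ are $O(n^{-1/2})$. For bounded $\theta$, the logarithm of the conditional Laplace transform of a jump is thus $\theta^2/2+O(n^{-1/2})$ times its conditional variance. So the exponential local martingale of $\theta M$, stopped at $S$, has the form
\begin{equation*}
  \exp\big(\theta M_{t\wedge S}-\theta^2V_{t\wedge S}/2+O(n^{-1/2})\big).
\end{equation*}
Taking $\theta$ real shows that the exponential moments of $M$ of any fixed order are bounded, uniformly over stopping times before $S$. The local martingale is then a true martingale, for complex $\theta$ as well. It follows that
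\begin{equation*}
  \E[\ee^{\theta M_S}]=\ee^{\theta^2((I+\Gamma)f,f)/2}+O(n^{-c}).
\end{equation*}

On $\{S=T\}$ we have $\sqrt n\la\xi_T,f\ra=(1+O(n^{-c}))M_S+O(1/n)$. By~\eqref{eq:mgf}, the left-hand side also has bounded exponential moments. This proves the first claim. The second follows from~\eqref{eq:var}, because the centered functions of $C_c^2(D)$ are dense among those of $L^2(\pi)$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:local}}
Let $d\leq3$ and $R_n=\dd\Pi^n/\dd\pi^{\otimes n}$. We write $\E^0$ and $\Var^0$ for expectations and variances under $\pi^{\otimes n}$.

Partition $D$ into cells by the dyadic cubes of side $2^{-M}$, and let $P_M$ be the corresponding conditional expectation in $L^2(\pi)$. Let $\mathcal F_M$ be the $\sigma$-field generated by the cells of $x_1,\ldots,x_n$, and let $R_{n,M}=\E^0[R_n|\mathcal F_M]$. Finally, $g$ denotes the conditional density of $X^n_T$ given $X_T^1,\ldots,X_T^{n-1}$. It is a conditional expectation of $\dd\nu/\dd\pi$.

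\emph{Step 1: reduction to cells.} We show that
\begin{equation}\label{eq:cells}
  \lim_{M\to\infty}\limsup_{n\to\infty}\E^0\big[(\sqrt{R_n}-\sqrt{R_{n,M}})^2\big]=0.
\end{equation}
This expectation is at most $4\E^0[\Var^0(\sqrt{R_n}|\mathcal F_M)]$. Given $\mathcal F_M$, the coordinates are independent under $\pi^{\otimes n}$. The Efron--Stein inequality gives
\begin{equation*}
  \E^0[\Var^0(\sqrt{R_n}|\mathcal F_M)]\leq n\,\E\|(I-P_M)\sqrt g\|^2.
\end{equation*}
For any function $\psi$, the quantity $2\|(I-P_M)\psi\|^2$ is the mean of $(\psi(y)-\psi(y'))^2$, where $y$ has law $\pi$ and $y'$ is resampled within the cell of $y$. The map $(u,v)\mapsto(\sqrt u-\sqrt v)^2$ is convex, so we may replace $g$ with $\dd\nu/\dd\pi$ in the upper bound.

Let $g_1$ be the density of $\nu-\nu'$. It is nonnegative, and differs by a constant from $\zeta=\int_\delta^Tw_s\zeta_s\,\dd s$. We have
\begin{equation*}
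  \|\sqrt{\dd\nu/\dd\pi}-\sqrt{g_1}\|^2\leq\nu'(D),\qquad\|g_1-1\|\leq\|\zeta\|+\nu'(D).
\end{equation*}
By considering separately the cases $u\vee v\geq1/2$ and $u\vee v<1/2$, one checks that
\begin{equation*}
  (\sqrt u-\sqrt v)^2\leq2|u-v|\,(|u-1|+|v-1|).
\end{equation*}
Hence $\|(I-P_M)\sqrt{g_1}\|^2\leq C\|(I-P_M)\zeta\|\,\|g_1-1\|$. Using~\eqref{eq:proj}, \eqref{eq:zeta} and the inequalities of Cauchy--Schwarz and Minkowski, we obtain
\begin{equation*}
  \limsup_{n\to\infty}n\,\E\|(I-P_M)\sqrt g\|^2\leq C\int_0^\infty\|Q_s(I-P_M)\|_\HS\,\dd s.
\end{equation*}
The integrand tends to $0$ as $M\to\infty$. It is dominated by $\|Q_s\|_\HS$, which is integrable since $d\leq3$. This proves~\eqref{eq:cells}.

\emph{Step 2: local limit for fixed $M$.} Let $e_1,\ldots,e_r$ be an orthonormal basis of the centered functions in the range of $P_M$, and set
\begin{equation*}
  \Xi_n=\Big(n^{-1/2}\sum_{i=1}^ne_j(x_i)\Big)_{j\leq r}.
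\end{equation*}
This vector is an affine parametrisation of the cell counts. Under $\pi^{\otimes n}$ it converges, with all its moments, to the standard Gaussian measure $\mathcal N$ on $\R^r$. Under $\Pi^n$ it converges to $\mathcal N(0,I+\Gamma_M)$ by Lemma~\ref{lem:laplace}, where $\Gamma_M=P_M\Gamma P_M$. The density of this limit with respect to $\mathcal N$ is
\begin{equation*}
  R^M(y)=\det(I+\Gamma_M)^{-1/2}\exp(y\cdot W_My/2),\qquad W_M=\Gamma_M(I+\Gamma_M)^{-1}.
\end{equation*}

Let $\psi_n=\sqrt{R_{n,M}}$, and let $\Var_i$ denote the variance in the $i$-th coordinate. The same convexity as in Step~1, and then~\eqref{eq:anyset}, give
\begin{equation*}
  \sum_i\E^0[\Var_i\psi_n]\leq\sum_i\E^0[\Var_i\sqrt{R_n}]=n\,\E[\Var_\pi\sqrt g]\leq n\,\E[H(g\pi|\pi)]\leq C.
\end{equation*}
By Proposition~\ref{prop:ineq}(iii), $\psi_n$ is within $C/\sqrt m$ in $L^2(\pi^{\otimes n})$ of the sum of its Hoeffding components of order at most $m$. That sum is a symmetric combination of functions of the cells of $m$ particles. It is thus of the form $\mathsf P_{n,m}(\Xi_n)$, where $\mathsf P_{n,m}$ is a polynomial of degree at most $m$.

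Since $\E^0[\mathsf P_{n,m}(\Xi_n)^2]\leq1$ and the moments of $\Xi_n$ converge, the coefficients of $\mathsf P_{n,m}$ are bounded as $n\to\infty$. From any subsequence we may extract one along which $\mathsf P_{n,m}\to\mathsf P_m$ for every $m$. The sequence $(\mathsf P_m)$ is Cauchy in $L^2(\mathcal N)$; let $\psi$ be its limit. Letting $n\to\infty$ and then $m\to\infty$, we find that $\psi\geq0$ and that, for bounded continuous $F$,
\begin{equation*}
  \E^0[\psi_n^2F(\Xi_n)]\to\la\mathcal N,\psi^2F\ra,\qquad\E^0[(\psi_n-F(\Xi_n))^2]\to\la\mathcal N,(\psi-F)^2\ra .
\end{equation*}
The first limit identifies $\psi=\sqrt{R^M}$. In the second, take $F=\psi\wedge A$ and let $A\to\infty$. We conclude that, along the whole sequence,
\begin{equation}\label{eq:fixedM}
  \sqrt{R_{n,M}}-\sqrt{R^M(\Xi_n)}\longrightarrow0\quad\text{in $\pi^{\otimes n}$-probability}.
\end{equation}

\emph{Step 3: conclusion.} Let $\Lambda_n$ be the right-hand side of~\eqref{eq:local} without the term $o(1)$. We identify $W_M$ with its kernel. The Law of Large Numbers for the diagonal terms gives, in $\pi^{\otimes n}$-probability,
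\begin{equation*}
  \log R^M(\Xi_n)=\frac1n\sum_{i<j}W_M(x_i,x_j)-\frac12\mathrm{tr}\big(\log(I+\Gamma_M)-W_M\big)+o(1).
\end{equation*}
As $M\to\infty$, the ordered eigenvalues of $\Gamma_M$ increase to those of $\Gamma$. The trace thus converges to the series in~\eqref{eq:local}, which is finite because $\sum\beta_j^2<\infty$. The kernels $W$ and $W_M$ are centered in each variable, so
\begin{equation*}
  \E^0\Big[\Big(\frac1n\sum_{i<j}(W-W_M)(x_i,x_j)\Big)^2\Big]\leq\|W-W_M\|_\HS^2\leq\|\Gamma-\Gamma_M\|_\HS^2,
\end{equation*}
which tends to $0$. The sequence $(\Lambda_n)$ is bounded in $L^2$. Together with~\eqref{eq:cells} and~\eqref{eq:fixedM}, these facts show that $\sqrt{R_n}-\ee^{\Lambda_n/2}\to0$, and hence $\log R_n-\Lambda_n\to0$, in $\pi^{\otimes n}$-probability.

Let $(N_j)$ be independent standard Gaussian variables. By the limit theorem for degenerate $U$-statistics~\cite[Section~12.3]{vdV98}, $R_n$ converges in distribution under $\pi^{\otimes n}$ to
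\begin{equation*}
  R_\infty=\prod_j(1+\beta_j)^{-1/2}\exp\Big(\frac{\beta_jN_j^2}{2(1+\beta_j)}\Big).
\end{equation*}
By Kakutani's Theorem, $R_\infty$ is positive, has mean $1$, and is the likelihood ratio of the two Gaussian products in the statement. Le Cam's first lemma~\cite[Lemma~6.4]{vdV98} gives mutual contiguity, so~\eqref{eq:local} also holds under $\Pi^n$. Finally,
\begin{equation*}
  \TV(\Pi^n,\pi^{\otimes n})=\E^0[(1-R_n)_+]\longrightarrow\E[(1-R_\infty)_+],
\end{equation*}
and the limit lies in $(0,1)$ because $\Gamma\neq0$. \qed

\section{Lower bounds in total variation}\label{s:lower}

Together with~\eqref{eq:upper}, the following lemma completes the proof of Theorem~\ref{theo:size}.

\begin{lemma}[Lower bound]\label{lem:lower}
There is a function $\Psi:(0,\infty)\to(0,1)$, with $\Psi(a)\to1$ as $a\to\infty$, such that
\begin{equation*}
  \liminf\TV(\Pi^{n,k},\pi^{\otimes k})\geq\Psi(a)
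\end{equation*}
along any sequence of pairs $(n,k)$ with $n\to\infty$ and $a\kappa_n\leq k\leq n$.
\end{lemma}

\subsection{Proof for $d\leq4$}
We use a quadratic statistic.

\emph{Step 1: thinning.} Let $\varpi=k/(2n)$, and keep each particle independently with probability $\varpi$. With overwhelming probability at most $k$ particles are kept. By exchangeability, it suffices to bound from below the distance between the thinned versions of $\Pi^n$ and $\pi^{\otimes n}$.

Let $S(f)$ be $(\varpi n)^{-1/2}$ times the sum of $f$ over the particles kept. For $f$ and $\theta$ as in Lemma~\ref{lem:laplace},
\begin{equation*}
  \E[\ee^{\theta S(f)}|X_0]=\exp\Big(\theta\sqrt{\varpi n}\,\la\eta_0,f\ra+\frac{\theta^2}2(1-\varpi)\la\eta_0,f^2\ra+O(k^{-1/2})\Big).
\end{equation*}
Lemmas~\ref{lem:conc} and~\ref{lem:laplace} then give
\begin{equation*}
  \E[\ee^{\theta S(f)}]=\exp\big(\theta^2((I+\varpi\Gamma)f,f)/2\big)+O(n^{-c}).
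\end{equation*}
By Cauchy's formula and polarisation, the mixed moments of $S$ of orders $2$ and $4$ agree with those of a Gaussian field with covariance $I+\varpi\Gamma$. The error is at most $Cn^{-c}$ times the product of the $C^2$ norms of the test functions. Under $\pi^{\otimes n}$, the same holds with covariance $I$.

\emph{Step 2: test functions.} Fix a closed cube inside $D$. For $m\geq3$, divide each of its sides into $2^m$ equal parts. Let $\mathcal V_m$ be the space of centered linear combinations of the tensor-product cubic B-splines on this grid which are supported in the cube. These spaces are nested, lie in $C_c^2(D)$, and have dimension of order $2^{md}$. The equivalence of norms on polynomials, applied in each small cube, gives
\begin{equation*}
  \forall f\in\mathcal V_m,\qquad\|Lf\|\leq C4^m\|f\|,\qquad\|f\|_{C^2}\leq C2^{m(2+d/2)}\|f\|.
\end{equation*}
Since $\|Q_sf-f\|\leq s\|Lf\|$, it follows from~\eqref{eq:Gamma} that $(\Gamma f,f)\geq c4^{-m}\|f\|^2$ on $\mathcal V_m$.

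Let $G$ be the matrix of this quadratic form in an orthonormal basis $(e_j)$ of $\mathcal V_m$. By the min-max principle applied to the nested spaces, the $j$-th eigenvalue of $G$ is at least $cj^{-2/d}$. Take $m=3$ if $d\leq3$, and $m=\lfloor\epsilon\log n\rfloor$ if $d=4$, where $\epsilon>0$ is a small constant. In both cases $\|G\|_\HS^2\geq cn^2/\kappa_n^2$, so that $\varpi^2\|G\|_\HS^2\geq ca^2$.

\emph{Step 3: the test.} Let $U=\sum_{i,j}G_{ij}S(e_i)S(e_j)$. If $\epsilon$ is small enough, Step~1 shows that the mean and the variance of $U$ take their Gaussian values up to $O(n^{-c})$, under both laws. The two means thus differ by $(1+o(1))\varpi\|G\|_\HS^2$. Since $\Gamma$ is bounded, both variances are at most $C\|G\|_\HS^2$. Proposition~\ref{prop:ineq}(iv) gives the claim with $\Psi(a)=a^2/(a^2+C)$. \qed

\subsection{Proof for $d\geq5$}
We look for one close pair. The distance increases with $k$, so we may take $k=\lceil a\kappa_n\rceil$. Fix $\epsilon>0$ and let $s=\epsilon n^{-2/(d-2)}$. Then
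\begin{equation*}
  ns\to\infty,\qquad k^2s/n\to a^2\epsilon,\qquad k^2s^{d/2}\to a^2\epsilon^{d/2}.
\end{equation*}
Let $\mathcal A$ be the event that two of the $k$ points lie within distance $6\sqrt s$. The density of $\pi$ is bounded, so $\pi^{\otimes k}(\mathcal A)\leq Ca^2\epsilon^{d/2}$.

Now run the stationary system on $[0,s]$, and fix $r_0>0$ with $\pi(\rho>r_0)>0$. We say that the label $i$ is
\begin{itemize}
\item \emph{calm} if $\sup_{t\leq s}|B^i_t|\leq\sqrt s$;
\item \emph{deep} if it is calm and $\rho(X^i_0)>r_0$;
\item \emph{doomed} if it is calm, $\rho(X_0^i)\leq\sqrt s/2$, and $B^i_s\cdot\mathbf n\geq\sqrt s/2$, where $\mathbf n$ is the outer normal at the boundary point closest to $X^i_0$.
\end{itemize}
A calm particle moves by at most $3\sqrt s$ on any subinterval of $[0,s]$ on which it does not jump. For large $n$, deep particles therefore survive until time $s$. Doomed particles die before time $s$, because $\partial D$ is smooth. By~\eqref{eq:var} and the independence of the $B^i$, with probability tending to $1$ there are at least $cn$ deep labels and at least $cns$ doomed labels.

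The first parent choices are independent of $X_0$ and of the $B^i$. Examine $\lfloor cns\rfloor=o(n)$ doomed labels in turn. Each of them chooses a deep label not chosen before, with conditional probability at least $c$. When this happens, the doomed particle does not die again, and at time $s$ it is within $6\sqrt s$ of its parent. So, with probability tending to $1$, the configuration $X_s$ contains $m=\lfloor c'ns\rfloor$ disjoint pairs at distance at most $6\sqrt s$, for a constant $c'>0$.

By exchangeability, $\Pi^{n,k}$ is the law of $k$ particles drawn uniformly without replacement. Let $N$ be the number of these $m$ pairs which are drawn. Its conditional mean is $\mu=mk(k-1)/(n(n-1))$, which tends to $c'a^2\epsilon$. Its conditional second moment is at most $\mu+\mu^2$. Hence $N\geq1$ with conditional probability at least $\mu/(1+\mu)$, and
\begin{equation*}
  \liminf\TV(\Pi^{n,k},\pi^{\otimes k})\geq\frac{c'a^2\epsilon}{1+c'a^2\epsilon}-Ca^2\epsilon^{d/2}.
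\end{equation*}
The right-hand side is positive for small $\epsilon$. For $\epsilon=1/a$ it tends to $1$ as $a\to\infty$, since $d>4$. \qed

\appendix
\section{Complements on heat kernels and inequalities}\label{app}

\subsection{Proof of Proposition~\ref{prop:Q}}
The first part of~(i) follows from the Krein--Rutman Theorem, elliptic regularity and Hopf's Lemma, applied to $L$ and to its adjoint. The contraction property follows from $(Q_tf)^2\leq Q_t(f^2)$ and $\pi Q_t\leq\pi$.

For the other assertions we use the following estimate~\cite{Ria05,KS06}. For $t\leq1$, the Lebesgue density of $\delta_xQ_t$ at $y$ is bounded above and below by expressions of the form
\begin{equation}\label{eq:hk}
  Ct^{-d/2}\Big(1\wedge\frac{\rho(x)}{\sqrt t}\Big)\Big(1\wedge\frac{\rho(y)}{\sqrt t}\Big)\ee^{-c|x-y|^2/t},
\end{equation}
with different constants on the two sides.

This gives~(ii) for $t\leq1$. Next, $\ee^{\lambda t}q_t(x,y)/h(x)$ is the density of a Markov semigroup with respect to its invariant measure $h\pi$. At $t=1$ it is bounded above and below by positive constants. Doeblin's argument gives~(ii) for $t\geq1$, and hence~(iii) for $t\geq1$.

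For~(iii) with $t\leq1$, we note that $(\rho(x)/\rho(y))(1\wedge\rho(y)/\sqrt t)\leq1+|x-y|/\sqrt t$. Therefore
\begin{equation*}
  \|Q_t\|_\HS^2\leq Ct^{-d}\int_{D^2}\Big(1+\frac{|x-y|}{\sqrt t}\Big)\ee^{-c|x-y|^2/t}\,\dd x\,\dd y\leq Ct^{-d/2}.
\end{equation*}

Finally, $\ell_t(x)$ is the integral over $\partial D$ of the inner normal derivative of the transition density. By~\eqref{eq:hk}, this derivative is at most $Ct^{-(d+1)/2}\ee^{-c|x-y|^2/t}$, which gives the bound on $\ell_t$ for $t\leq1$. For $t\geq1$ we use $\ell_t=Q_{t-1}\ell_1$. The bound on $\Pr_x(\tau\leq t)$ is the maximal inequality for Brownian motion. \qed

\subsection{Inequalities between probability measures}

\begin{proposition}[Standard inequalities]\label{prop:ineq}
Let $\mu$ and $\mu'$ be probability measures.
\begin{enumerate}[label=(\roman*)]
\item For bounded $F$, $\la\mu',F\ra\leq H(\mu'|\mu)+\log\la\mu,\ee^F\ra$.
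\item If $\mu'=R\mu$, then $\TV(\mu,\mu')^2\leq\Var_\mu(\sqrt R)\leq H(\mu'|\mu)$.
\item Let $\mu$ be a product measure, and let $F=\sum_SF_S$ be the Hoeffding decomposition of $F\in L^2(\mu)$. Then
\begin{equation*}
  \sum_i\la\mu,\Var_iF\ra=\sum_S|S|\la\mu,F_S^2\ra\geq\Var_\mu(F).
\end{equation*}
\item If the means of a function $U$ under $\mu$ and $\mu'$ differ by $m\neq0$, and its variances are $v$ and $v'$, then $\TV(\mu,\mu')\geq m^2/(m^2+2v+2v')$.
\end{enumerate}
\end{proposition}

For (i)--(iii), see~\cite{BLM13,vdV98}; the inequality in~(iii) is that of Efron and Stein. For~(iv), subtract from $U$ the average of its two means. The Cauchy--Schwarz inequality then gives $m^2\leq2\TV(\mu,\mu')\la\mu+\mu',U^2\ra$, and $\la\mu+\mu',U^2\ra=v+v'+m^2/2$.

\begin{thebibliography}{99}

\bibitem{Lio26} \emph{Approximate Liouville flow method for mean field}. Preprint, arXiv:2612.40996.

\bibitem{BZ99} G.~Ben Arous and O.~Zeitouni. Increasing propagation of chaos for mean field models. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 35 (1999).

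\bibitem{BLS15} A.~Binder, T.~Leli\`evre and G.~Simpson. A generalized parallel replica dynamics. \emph{J. Comput. Phys.} 284 (2015).

\bibitem{BLM13} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press (2013).

\bibitem{BHM00} K.~Burdzy, R.~Ho{\l}yst and P.~March. A Fleming--Viot particle representation of the Dirichlet Laplacian. \emph{Comm. Math. Phys.} 214 (2000).

\bibitem{CCJS26} P.~Cardaliaguet, M.~Cirant, J.~Jackson and P.~E. Souganidis. Uniform in time weak convergence for a Fleming--Viot particle system with hard killing. arXiv:2609.22561.

\bibitem{CDGR20} F.~C\'erou, B.~Delyon, A.~Guyader and M.~Rousset. A central limit theorem for Fleming--Viot particle systems. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56 (2020).

\bibitem{CHV25} A.~M.~G. Cox, E.~Horton and D.~Villemonais. Linear and uniform in time bound for the binary branching model with Moran type interactions. Preprint (2025).

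\bibitem{DGR26} M.~G. Delgadino, R.~Gvalani and M.~Rosenzweig. Sharp mean-field estimates for diffusive log/Riesz gases in the Hilbert--Schmidt regime. arXiv:2609.02743.

\bibitem{DM03} P.~Del Moral and L.~Miclo. Particle approximations of Lyapunov exponents connected to Schr\"odinger operators and Feynman--Kac semigroups. \emph{ESAIM Probab. Stat.} 7 (2003).

\bibitem{DPR09} P.~Del Moral, F.~Patras and S.~Rubenthaler. Tree based functional expansions for Feynman--Kac particle models. \emph{Ann. Appl. Probab.} 19 (2009).

\bibitem{DK99} P.~Donnelly and T.~G. Kurtz. Particle representations for measure-valued population models. \emph{Ann. Probab.} 27 (1999).

\bibitem{DJ26} M.~Duerinckx and P.-E. Jabin. Singular mean-field limits for fluctuations around equilibrium. arXiv:2605.28979.

\bibitem{GJ13} P.~Groisman and M.~Jonckheere. Simulation of quasi-stationary distributions on countable spaces. \emph{Markov Process. Related Fields} 19 (2013).

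\bibitem{JM22} L.~Journel and P.~Monmarch\'e. Uniform convergence of the Fleming--Viot process in a hard killing metastable case. arXiv:2207.02030.

\bibitem{JR24} L.~Journel and M.~Rousset. The particle approximation of quasi-stationary distributions: concentration bounds in the uniform case. arXiv:2412.15820.

\bibitem{KLSV23} J.~Karjalainen, A.~Lee, S.~S. Singh and M.~Vihola. On the forgetting of particle filters. arXiv:2309.08517.

\bibitem{KS06} P.~Kim and R.~Song. Two-sided estimates on the density of Brownian motion with singular drift. \emph{Illinois J. Math.} 50 (2006).

\bibitem{Lac23} D.~Lacker. Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions. \emph{Probab. Math. Phys.} 4 (2023).

\bibitem{LLLP12} C.~Le Bris, T.~Leli\`evre, M.~Luskin and D.~Perez. A mathematical formalization of the parallel replica dynamics. \emph{Monte Carlo Methods Appl.} 18 (2012).

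\bibitem{Lel15} T.~Leli\`evre. Accelerated dynamics: mathematical foundations and algorithmic improvements. \emph{Eur. Phys. J. Special Topics} 224 (2015). arXiv:1501.01034.

\bibitem{LPR18} T.~Leli\`evre, L.~Pillaud-Vivien and J.~Reygner. Central Limit Theorem for stationary Fleming--Viot particle systems in finite spaces. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 15 (2018).

\bibitem{Ria05} L.~Riahi. Comparison of Green functions and harmonic measures for parabolic operators. \emph{Potential Anal.} 23 (2005).

\bibitem{SD00} M.~Stephens and P.~Donnelly. Inference in molecular population genetics. \emph{J. R. Stat. Soc. Ser. B} 62 (2000).

\bibitem{vdV98} A.~W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press (1998).

\bibitem{Vil11} D.~Villemonais. Interacting particle systems and Yaglom limit approximation of diffusions with unbounded drift. \emph{Electron. J. Probab.} 16 (2011).

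\bibitem{Vil14} D.~Villemonais. General approximation method for the distribution of Markov processes conditioned not to be killed. \emph{ESAIM Probab. Stat.} 18 (2014).

\end{thebibliography}

\end{document}
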